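\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\textit{\roman*})}

\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\e}{\mathrm e}

\title[The hitting time for loose Hamilton cycles]
{A short proof of the hitting-time theorem for loose Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le\'on and Liu proved that, for even $n$, the random $3$-uniform
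hypergraph process on $n$ vertices acquires a loose Hamilton cycle, with
high probability, at the step at which it loses its last isolated vertex.
We give a short, self-contained proof. It starts from a cycle with $o(n)$
missing edges and replaces them one at a time. It uses no entropy, no
count of cycles, and no theorem about perfect matchings or thresholds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{loose cycle} in a $3$-graph consists of distinct vertices
$v_1,\ldots,v_{2m}$, where $m\ge3$, and the edges
$\{v_{2i-1},v_{2i},v_{2i+1}\}$ for $1\le i\le m$, with $v_{2m+1}=v_1$.
It is a \emph{loose Hamilton cycle} if it uses every vertex, which is
possible only when the number of vertices is even.

List the triples of $[n]=\{1,\ldots,n\}$ in a uniformly random order, and
let $\cH_t$ be the $3$-graph formed by the first $t$ of them. For even
$n$, put
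\begin{align*}
 \tau_1&=\min\{t\colon \cH_t\text{ has no isolated vertex}\},\\
 \tau_{\LH}&=\min\{t\colon \cH_t\text{ contains a loose Hamilton cycle}\}.
\end{align*}
Clearly $\tau_{\LH}\ge\tau_1$. Kahn~\cite{Kahn2022} showed that $\tau_1$
is, with high probability, the hitting time for a perfect matching when
$3\mid n$. The corresponding question for loose Hamilton cycles, raised by
K\"uhn and Osthus~\cite{KO}, was recently answered by Le\'on and
Liu~\cite{LL}.

\begin{theorem}[Le\'on and Liu]\label{thm:main}
We have $\PP[\tau_{\LH}=\tau_1]\to1$ as $n\to\infty$ through the even
integers.
\end{theorem}

The purpose of this paper is to give an elementary proof of
Theorem~\ref{thm:main}. Apart from basic properties of Poisson processes,
it relies only on the inequalities of Markov, Chebyshev and Chernoff.

We first recall the earlier work. For graphs, Bollob\'as~\cite{Bollobas}
and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} identified the hitting time
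for Hamiltonicity with that for minimum degree $2$. For perfect matchings
in hypergraphs, Johansson, Kahn and Vu~\cite{JKV} found the order of the
threshold, and Kahn~\cite{Kahn2023,Kahn2022} found its asymptotic value
and then the hitting time.

Frieze~\cite{Frieze} deduced from~\cite{JKV} that $O(n\log n)$ random
triples suffice for a loose Hamilton cycle when $4\mid n$. Other
uniformities and the divisibility condition were treated
in~\cite{DF,DFLS,Ferber}, and the order of the threshold is also a
consequence of the theorem of Frankston, Kahn, Narayanan and
Park~\cite{FKNP}. Frieze and P\'erez-Gim\'enez~\cite{FP} obtained the
asymptotic value $\frac13n\log n$. They combined a modification of Kahn's
proof with a contiguity theorem~\cite{FP2} and a result of Altman,
Greenhill, Isaev and Ramadurai~\cite{AGIR} on random regular hypergraphs.
The proof of Le\'on and Liu~\cite{LL}, which is the only previous proof of
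Theorem~\ref{thm:main} known to us, carries out Kahn's method directly for
cycles.

\subsection*{Overview of the argument}

The proofs in~\cite{Kahn2022,LL} follow the number of spanning structures
while edges are deleted from the complete hypergraph. This requires an
upper bound on the proportion of structures through \emph{every} edge. To
obtain it, they show by entropy and resampling that \emph{almost all}
triples, present or absent, have nearly the same number of completions.

We follow a single incomplete cycle instead, and we need much less. We
show that a random attempt to replace one of its missing edges usually has
success probability at least $(\log n)^{-1/2}$. This weak bound comes from
the exchangeability of the random edges. It is enough because an
occasional failure can be exchanged for a bounded number of new missing
edges elsewhere.

Several ingredients have precedents. Reserving an edge at each vertex of
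low degree is the first step in~\cite{Kahn2023,LL}. Hypergraphs in which
each vertex chooses its own edges were introduced by Devlin and
Kahn~\cite{DK}, and are used with logarithmically many choices
in~\cite{FP}. The comparison of a forward and a reverse description of one
sample is central to~\cite{Kahn2023,Kahn2022,LL}, as is the use of the
edges at a vertex to move a defect away from it. Our random attempts play
the part of the boosters in the method of P\'osa~\cite{Posa}, and a union
bound over the few structures that may need boosting appears, for
instance, in the work of Lee and Sudakov~\cite{LS}. The depth-first search
in Lemma~\ref{lem:start} is due to Ben-Eliezer, Krivelevich and
Sudakov~\cite{BKS}, and was applied to loose paths by Dudek and
Pra\l at~\cite{DP}. To our knowledge, Proposition~\ref{prop:stuck} and the
procedure in Section~\ref{sec:procedure} are new.

\subsection*{Paper organisation}

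Section~\ref{sec:sketch} outlines the proof, and
Section~\ref{sec:preliminaries} fixes notation. In
Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to a model in
which vertices choose their own edges. Section~\ref{sec:cycles} gives the
constructions on cycles, and Section~\ref{sec:sampling} proves the main
estimate. These are combined in Section~\ref{sec:procedure}.
Section~\ref{sec:conclusion} comments on the scope of the method.

\section{Proof sketch}\label{sec:sketch}

After reserving edges at a few exceptional vertices, we may assume that
each other vertex owns $\Theta(\log n)$ independent random triples through
it. We use a small part of these to form a list of about $n\log\log n$
independent uniform triples. The first half of the list gives an almost
spanning loose path. We complete it to a loose Hamilton cycle with $o(n)$
fictitious edges, called \emph{gaps}. The second half is added in
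$\Theta(n)$ rounds, one short block per round.

To remove a gap $f=\{x,y,z\}$, we try a random triple through each of
$x,y,z$. Such an attempt involves six random vertices outside $f$, and so
do two random triples $e,e'$. Moreover, if $f,e,e'$ are disjoint edges of
a cycle, then they can be replaced by three triples, one through each of
$x,y,z$. Now look at the latest block in two ways. Given the unordered
list so far, the block is a random part of it, so it probably contains two
edges of the cycle. Its triples are also independent and uniform. They are
therefore unlikely to supply six suitable vertices unless a random attempt
has a reasonable chance of success.

It follows that, for a \emph{fixed} sequence of gaps, the chance of
success is very small in half of the rounds only with exponentially small
probability. The gaps actually depend on the list, but they can evolve in
so few ways that a union bound applies. In a round where the chance of
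success is very small, we wait. In any other round we make
$\Theta(\log n)$ attempts. On the rare occasions when they all fail, we
insert one triple through each of $x,y,z$ regardless, creating at most
$24$ gaps on vertices whose triples are still unexposed. Only $o(n)$ gaps
are ever created, so all of them are removed before the rounds run out.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $n$ is even and sufficiently large, logarithms are natural,
and \emph{whp} means with probability $1-o(1)$. We identify a $3$-graph
with its set of edges. From now on, a \emph{cycle} is a loose Hamilton
cycle of the complete $3$-graph on $[n]$, and a set of triples is
\emph{Hamiltonian} if it contains a cycle. Each vertex lies in one or two
edges of a cycle, and is called \emph{private} in the first case. A
\emph{loose path} has distinct vertices $v_0,\ldots,v_{2m}$, where
$m\ge0$, and edges $\{v_{2i-2},v_{2i-1},v_{2i}\}$ for $1\le i\le m$. Its
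\emph{ends} are $v_0$ and $v_{2m}$.

Taking alternate edges of a cycle gives the following observation.

\begin{fact}\label{fact:disjoint}
For every $Y\subseteq[n]$, every cycle has at least
$\lfloor n/4\rfloor-|Y|$ pairwise disjoint edges that avoid $Y$.
\end{fact}

We use the Chernoff bounds in the following form;
see~\cite[Section~2.1]{JLR}.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be binomial or Poisson with mean $\mu>0$. Then
$\e^{-\mu}(\e\mu/a)^a$ is an upper bound for $\PP[Z\ge a]$ when
$a\ge\mu$, and for $\PP[Z\le a]$ when $0<a\le\mu$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main} from independent choices}
\label{sec:reduction}

For $X\subseteq[n]$, an \emph{$X$-matching} is a set of $|X|$ pairwise
disjoint triples, each containing exactly one vertex of $X$. Write
$W=[n]\setminus X$. For $v\in W$, a \emph{$v$-triple} is a triple that
contains $v$ and is contained in $W$. The following theorem is proved in
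Section~\ref{sec:procedure}.

\begin{theorem}\label{thm:out}
Fix $c>0$ and put $k=\lfloor c\log n\rfloor$. Let $X\subseteq[n]$ satisfy
$|X|\le n^{3/4}$, and let $\cM$ be an $X$-matching. Suppose that every
$v\in W$ chooses $3k$ uniformly random $v$-triples, all choices being
independent. Then $\cM$ and the chosen triples together are Hamiltonian
with probability $1-o(1)$, where the $o(1)$ term depends only on $n$
and~$c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Theorem~\ref{thm:out}]
Give the vertices independent Poisson clocks of rate $1$. When the clock
at $v$ rings, $v$ \emph{proposes} an independent uniformly random triple
of $[n]$ containing $v$. Let $\cH(t)$ be the set of triples proposed by
time $t$. The triples are proposed according to independent Poisson
processes of rate $3/\binom{n-1}2$, so they first appear in a uniformly
random order. Let $\tau$ be the first time at which $\cH(t)$ has no
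isolated vertex. We must show that $\cH(\tau)$ is whp Hamiltonian.

Put $t_0=0.3\log n$, $t_1=\log n$ and $a=\lfloor0.01\log n\rfloor$. Let
$X$ be the set of vertices whose clocks ring at most $a$ times by time
$t_0$.

\begin{claim}\label{claim:typical}
Whp the following statements hold.
\begin{enumerate}
\item We have $t_0<\tau\le t_1$.
\item No vertex lies in more than $(\log n)^2$ of the proposals made by
time $t_1$.
\item We have $|X|\le n^{3/4}$.
\item For every $v\in W$, at most four of the first $a$ proposals of $v$
meet $X$.
\end{enumerate}
\end{claim}

\begin{proof}
Triples through a given vertex are proposed at rate $3$. Hence the
expected number of isolated vertices is $n^{-2}$ at time $t_1$ and
$n^{0.1}$ at time $t_0$. Two given vertices are both isolated at time
$t_0$ with probability $\exp\{-6t_0+6t_0/(n-1)\}=(1+o(1))\e^{-6t_0}$. The
inequalities of Markov and Chebyshev now give (i).
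Lemma~\ref{lem:chernoff} and a union bound give (ii). The same lemma gives
\[
 \PP[v\in X]\le n^{-0.3}(30\e)^{0.01\log n}\le n^{-0.255},
\]
so (iii) follows from Markov's inequality. Finally, condition on clocks
for which (iii) holds. The proposals of $v\in W$ are independent, and each
meets $X$ with probability at most $3n^{-1/4}$. Thus (iv) fails with
probability at most $na^5(3n^{-1/4})^5=o(1)$.
\end{proof}

\begin{claim}\label{claim:matching}
Whp $\cH(\tau)$ contains an $X$-matching.
\end{claim}

\begin{proof}
For $x\in[n]$, let $X_x$ be the set of vertices $v\ne x$ that make at most
$a$ proposals avoiding $x$ by time $t_0$. Then
$X\setminus\{x\}\subseteq X_x$. Let $Y_x$ be the union of $X_x$ and all
triples of $\cH(t_1)$ that avoid $x$ and meet $X_x$. By
Claim~\ref{claim:typical}(ii) and (iii), whp every $x$ satisfies
\[
 |Y_x|\le\bigl(n^{3/4}+(\log n)^2\bigr)\bigl(1+2(\log n)^2\bigr)
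 \le n^{0.8}.
\]

Condition on the proposals avoiding $x$, which determine $Y_x$, and
suppose that $|Y_x|\le n^{0.8}$. Triples through $x$ that meet $Y_x$ are
proposed at some rate $\lambda=O(n^{-0.2})$. Independently, those that
avoid $Y_x$ are proposed at rate $3-\lambda$. Let $e_x$ be the first
proposal of the latter kind. The probability that $e_x$ is proposed after
$t_0$ and is not the first proposal containing $x$ is at most
\[
 \int_{t_0}^\infty\lambda t\,(3-\lambda)\e^{-(3-\lambda)t}\,dt
 =O\bigl(\lambda t_0\e^{-3t_0}\bigr)=O(n^{-1.1}\log n).
\]
By a union bound and Claim~\ref{claim:typical}(i), whp
$e_x\in\cH(\tau)\subseteq\cH(t_1)$ for every $x$.

Assume this, and let $x,x'\in X$ be distinct. Since
$x\in X_{x'}\subseteq Y_{x'}$, the triple $e_{x'}$ avoids $x$. It also
contains $x'\in X_x$, so $e_{x'}\subseteq Y_x$. Hence
$e_x\cap e_{x'}=\varnothing$, and $\{e_x\colon x\in X\}$ is an
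$X$-matching.
\end{proof}

Reveal all the clocks, and suppose that $|X|\le n^{3/4}$. For each
proposal, reveal whether it meets $X$, and if it does, reveal the triple.
Let $\cM$ be the first $X$-matching to appear in the process, with ties
broken by a fixed rule. It is determined by the revealed information, and
whp $\cM\subseteq\cH(\tau)$ by Claim~\ref{claim:matching}.

Conditional on this information, the unrevealed proposals are independent,
and those made by $v\in W$ are uniform $v$-triples. Put
$k=\lfloor0.003\log n\rfloor$, so that $3k\le a-4$, and take the first
$3k$ unrevealed proposals of each $v\in W$. By Theorem~\ref{thm:out},
these triples together with $\cM$ are whp Hamiltonian. By
Claim~\ref{claim:typical}(i) and (iv), whp they are all proposed by time
$t_0<\tau$. This proves the theorem.
\end{proof}

\section{Cycle modifications and a starting cycle}\label{sec:cycles}

The first lemma separates the three vertices of a given edge.

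\begin{lemma}\label{lem:switch}
Let $f,e,e'$ be pairwise disjoint edges of a cycle $C$. Then
$f\cup e\cup e'$ can be partitioned into triples $g_v\ni v$, one for each
$v\in f$, such that
$(C\setminus\{f,e,e'\})\cup\{g_v\colon v\in f\}$ is a cycle.
\end{lemma}

\begin{proof}
Orient $C$. Starting with $f$, write the three edges in cyclic order as
$\{a_i,b_i,c_i\}$ for $i=0,1,2$, where $b_i$ is private and the edge is
traversed from $a_i$ to $c_i$. Deleting them leaves three vertex-disjoint
loose paths, $c_0\leadsto a_1$, $c_1\leadsto a_2$ and $c_2\leadsto a_0$.
The triples $\{a_0,b_1,c_1\}$, $\{a_2,b_2,c_0\}$ and $\{a_1,b_0,c_2\}$
each contain one vertex of $f$. They join the paths into the cycle
\[
 a_0\xrightarrow{\,b_1\,}c_1\leadsto a_2\xrightarrow{\,b_2\,}c_0
 \leadsto a_1\xrightarrow{\,b_0\,}c_2\leadsto a_0.\qedhere
\]
\end{proof}

We can also prescribe the three new triples, at the cost of a bounded
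number of other changes. Given a cycle $C$ and a set $U\subseteq[n]$, call
a vertex \emph{free} if it lies in no edge of $C$ that meets $U$. At most
$5|U|$ vertices are not free, and these include all vertices of $U$.

\begin{lemma}\label{lem:reroute}
Let $C$ be a cycle, let $f\in C$, and let $f\subseteq U\subseteq[n]$ with
$|U|\le n/100$. Let $g_v\ni v$, for $v\in f$, be pairwise disjoint triples
whose six vertices outside $f$ are free. Then there is a set $D'$ of at
most $24$ triples avoiding $U$, with no vertex in more than two of them,
such that $(C\setminus\{f\})\cup\{g_v\colon v\in f\}\cup D'$ is
Hamiltonian.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:disjoint}, $C$ has disjoint edges $e,e'$ that consist of
free vertices and avoid the triples $g_v$. Lemma~\ref{lem:switch} gives a
cycle $C'$ in which $f,e,e'$ are replaced by triples $h_v\ni v$. Let $\pi$
be a permutation of $[n]$ that exchanges the pair $h_v\setminus\{v\}$ with
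the pair $g_v\setminus\{v\}$ for each $v\in f$, and fixes all other
vertices. It moves twelve vertices, all of them free.

The cycle $\pi(C')$ contains the three triples $\pi(h_v)=g_v$. Each of its
other edges is $\pi(h)$ for some $h\in C\setminus\{f,e,e'\}$, and
$\pi(h)=h$ unless $h$ contains a moved vertex. At most $24$ such edges $h$
contain a moved vertex. They avoid $U$, and hence so do their images,
because $\pi$ fixes $U$ pointwise. Let $D'$ consist of these images. They
belong to one cycle, so no vertex lies in more than two of them.
\end{proof}

For the rest of the paper, fix $X$ and $\cM$ as in Theorem~\ref{thm:out},
and put $d=\lceil\log\log n\rceil$. All asymptotic estimates are uniform
in $X$ and $\cM$. The next lemma gives a cycle with few missing edges. It
is important that there are also few possibilities for the set of missing
edges.

\begin{lemma}\label{lem:start}
There is a deterministic family $\cD$ of $\exp\{o(n)\}$ sets of triples
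with the following properties.
\begin{enumerate}
\item Each $D\in\cD$ consists of $o(n)$ triples of $W$, with no vertex in
more than two of them.
\item If $G_0$ consists of $dn$ independent uniform triples of $W$, then
whp $G_0\cup\cM\cup D$ is Hamiltonian for some $D\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\lceil nd^{-1/4}\rceil$, so that $|X|<u=o(n)$. Given disjoint sets
$S,Q\subseteq W$ of size at least $u$, a uniform triple of $W$ has one
vertex in $S$ and two in $Q$ with probability at least
$u\binom u2/\binom n3\ge d^{-3/4}$. Since $3^n\exp\{-d^{1/4}n\}=o(1)$, whp
$G_0$ has such a triple for every choice of $S$ and $Q$. Assume that it
does.

We maintain a partition of $[n]\setminus V(\cM)$ into sets $Q,S,S'$ and
the vertex set of a loose path $P$ in $G_0$. Initially all these vertices
lie in $Q$. While $|Q|\ge u+2$, proceed as follows. If $P$ is empty, move
a vertex from $Q$ to $P$. Otherwise let $v$ be the last vertex of $P$. If
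some edge of $G_0$ consists of $v$ and two vertices of $Q$, extend $P$ by
this edge. If there is no such edge, move $v$ to $S$, and move the vertex
preceding $v$ on $P$, if any, to $S'$. Each vertex moves at most twice, so
the search ends, and it ends with $u\le|Q|\le u+1$. No edge of $G_0$ has
one vertex in $S$ and two in $Q$, so $|S'|\le|S|<u$. Thus
$L=Q\cup S\cup S'$ satisfies $u\le|L|\le3u$.

Regard the edges of $\cM$ as loose paths whose middle vertices lie in $X$,
and place them after $P$ in a fixed order and with fixed directions. Join
each path to the next by one triple whose middle vertex is the least
unused vertex of $L$. This leaves $|L|-|X|=n-|V(P)|-4|X|$ vertices of $L$,
which is a positive odd number. Close the cycle by a loose path through
these vertices in increasing order.

The set $D$ of added triples has at most $3u$ members and satisfies (i).
It is determined by $L$ and the ordered pair of ends of $P$. Let $\cD$
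consist of all sets that can arise in this way. Then
$|\cD|\le n^2\sum_{i\le3u}\binom ni=\exp\{o(n)\}$.
\end{proof}

\section{Forward and reverse sampling}\label{sec:sampling}

Put
\[
 \ell=200d,\qquad T=\lfloor n/200\rfloor,\qquad\gamma=(\log n)^{-1/2},
 \qquad N_j=dn+j\ell\quad(0\le j\le T).
\]
Note that $N_T\le2dn$. Let $e_1,\ldots,e_{N_T}$ be a list of independent
uniform triples of $W$, and let $G_j=\{e_p\colon p\le N_j\}$. For $j\ge1$,
\emph{block $j$} consists of the $\ell$ positions $p$ with
$N_{j-1}<p\le N_j$.

\begin{definition}\label{def:task}
A \emph{task} is a pair $(K,f)$, where $K$ is a set of triples of $[n]$
and $f$ is a triple of $W$, such that some set of at most $n/100$ vertices
contains $f$ and meets every triple of $K$. For a set $G$ of triples of
$W$, let
\[
 \rho(G;K,f)=\PP\bigl[G\cup K\cup\{g_v\colon v\in f\}
 \text{ is Hamiltonian}\bigr],
\]
where the $g_v$ are independent uniform $v$-triples and $G,K,f$ are fixed.
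The task is \emph{stuck in $G$} if $G\cup K\cup\{f\}$ is Hamiltonian and
$\rho(G;K,f)<\gamma$.
\end{definition}

Adding triples to $G$ cannot decrease $\rho(G;K,f)$. The following
estimate is the main step of the proof.

\begin{proposition}\label{prop:stuck}
Let $I\subseteq[T]$, and fix a task $(K_j,f_j)$ for each $j\in I$. Then
\[
 \PP\bigl[(K_j,f_j)\text{ is stuck in }G_j\text{ for every }j\in I\bigr]
 \le16^{-|I|}.
\]
\end{proposition}

\begin{proof}
For $j\in I$, write $\rho_j(G)=\rho(G;K_j,f_j)$. We define two events, one
of which is unlikely when the list is exposed in reverse, and the other
when it is exposed forwards.

If $G_j\cup K_j\cup\{f_j\}$ is Hamiltonian, choose a cycle $C_j$ in it. By
Fact~\ref{fact:disjoint} and the definition of a task, $C_j$ has at least
$\lfloor n/4\rfloor-n/100$ pairwise disjoint edges that are disjoint from
$f_j$ and do not belong to $K_j$. These edges belong to $G_j$. Split them
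into two families $P_j,P_j'$, each of size at least $n/10$. Make all these
choices by a fixed rule that depends only on the task and the set $G_j$.
Let $\mathsf R_j$ be the event that $C_j$ exists and at least one of
$P_j,P_j'$ contains no triple $e_p$ with $p$ in block $j$.

Call a set of six vertices \emph{$j$-useful for $G$} if it equals
$\bigl(\bigcup_{v\in f_j}g_v\bigr)\setminus f_j$ for some $v$-triples
$g_v$ such that $G\cup K_j\cup\{g_v\colon v\in f_j\}$ is Hamiltonian. For
distinct positions $p,q$ in block $j$, put
$G_j^{pq}=\{e_i\colon i\le N_j,\ i\ne p,q\}$. Let $\mathsf F_j$ be the
event that, for some such $p$ and $q$,
\begin{equation}\label{eq:forward}
 \rho_j(G_j^{pq})<\gamma\quad\text{and}\quad
 e_p\cup e_q\text{ is $j$-useful for }G_j^{pq}.
\end{equation}

\begin{claim}\label{claim:cover}
If $(K_j,f_j)$ is stuck in $G_j$, then $\mathsf R_j$ or $\mathsf F_j$
holds.
\end{claim}

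\begin{proof}
The cycle $C_j$ exists. It contains $f_j$, since otherwise
$\rho_j(G_j)=1$. If $\mathsf R_j$ fails, then block $j$ has positions
$p,q$ with $e_p\in P_j$ and $e_q\in P_j'$. Apply Lemma~\ref{lem:switch} to
the pairwise disjoint edges $f_j,e_p,e_q$ of $C_j$, all of which lie in
$W$. The other edges of $C_j$ belong to $G_j^{pq}\cup K_j$, so
$e_p\cup e_q$ is $j$-useful for $G_j^{pq}$. Also
$\rho_j(G_j^{pq})\le\rho_j(G_j)<\gamma$. Thus $\mathsf F_j$ holds.
\end{proof}

\begin{claim}\label{claim:reverse}
For every $J\subseteq I$, we have
$\PP[\bigcap_{j\in J}\mathsf R_j]\le2^{-10|J|}$.
\end{claim}

\begin{proof}
Condition on the \emph{multiset} of the first $N_j$ entries of the list,
and on the sequence of all later entries. This determines $\mathsf R_i$
for every $i\in I$ with $i>j$. It also determines whether $C_j$ exists
and, if so, the families $P_j,P_j'$. The first $N_j$ entries are still in
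a uniformly random order, so block $j$ holds a uniform sample of $\ell$ of
them, taken without replacement. Hence the conditional probability of
$\mathsf R_j$ is at most
\[
 2\Bigl(1-\frac{n/10}{N_j}\Bigr)^{\ell}
 \le2\exp\Bigl\{-\frac{\ell}{20d}\Bigr\}=2\e^{-10}<2^{-10}.
\]
Take $j=\min J$ and use induction on $|J|$.
\end{proof}

\begin{claim}\label{claim:forward}
For every $J\subseteq I$, we have
$\PP[\bigcap_{j\in J}\mathsf F_j]\le2^{-10|J|}$.
\end{claim}

\begin{proof}
Put $w=|W|$. Fix distinct $p,q$ in block $j$, and condition on all of the
first $N_j$ entries except $e_p$ and $e_q$. If
$\rho_j(G_j^{pq})<\gamma$, then fewer than $\gamma\binom{w-1}2^3$ sets are
$j$-useful for $G_j^{pq}$. A given set of six vertices of $W$ equals
$e_p\cup e_q$ with probability $20/\binom w3^2$. Since
$\binom w3=\frac w3\binom{w-1}2$, the conditional probability
of~\eqref{eq:forward} is at most
\[
 20\gamma\binom{w-1}2^3\Big/\binom w3^2
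 =\frac{180\gamma}{w^2}\binom{w-1}2\le90\gamma.
\]
Averaging and summing over the pairs $\{p,q\}$ gives
\[
 \PP[\mathsf F_j\mid e_1,\ldots,e_{N_{j-1}}]
 \le90\gamma\binom\ell2<2^{-10},
\]
because $\gamma\ell^2=o(1)$. The first $N_{j-1}$ entries determine
$\mathsf F_i$ for every $i\in I$ with $i<j$. Take $j=\max J$ and use
induction on $|J|$.
\end{proof}

If all the tasks are stuck, then Claim~\ref{claim:cover} gives a set
$J\subseteq I$ with $|J|\ge|I|/2$ such that either $\mathsf R_j$ holds for
every $j\in J$ or $\mathsf F_j$ holds for every $j\in J$. More precisely,
$I$ has a partition into a part on which $\mathsf R_j$ holds and a part on
which $\mathsf F_j$ holds, and $J$ is the larger part. There are $2^{|I|}$
such ordered partitions. By Claims~\ref{claim:reverse}
and~\ref{claim:forward}, each occurs with probability at most $2^{-5|I|}$.
This proves the proposition.
\end{proof}

\section{Removing the gaps}\label{sec:procedure}

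\begin{proof}[Proof of Theorem~\ref{thm:out}]
Divide the choices of each $v\in W$ into two \emph{batches} and a
\emph{reserve}, each of $k$ triples. Extend the reserve to an infinite
sequence of independent uniform $v$-triples. Generate
$e_1,\ldots,e_{N_T}$ by repeatedly selecting an independent uniform vertex
of $W$ and taking the next unused triple of its reserve. These triples are
independent and uniform in $W$, as in Section~\ref{sec:sampling}, and the
list is independent of the batches. The number of times a given vertex is
selected is binomial with mean at most $3d$. By Lemma~\ref{lem:chernoff},
it exceeds $k$ with probability at most $(3\e d/k)^k=n^{-\omega(1)}$.
Hence whp $G_T$ consists of chosen triples. It therefore suffices to show
that $\cM$, $G_T$ and the batches together are whp Hamiltonian.

By Lemma~\ref{lem:start}, whp there is a set $D_0\in\cD$ for which
$G_0\cup\cM\cup D_0$ is Hamiltonian. In that case we run the following
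procedure, making all unspecified choices by fixed rules. It maintains a
set $A$ of available triples and a set $D$ of \emph{gaps}, starting from
$A=\cM$ and $D=D_0$. We write $U$ for the union of $X$ and all gaps
created so far, including those already removed. After round $j$, the set
$G_j\cup A\cup D$ will be Hamiltonian. The procedure \emph{succeeds}, and
stops, as soon as $D=\varnothing$.

Put $s=\lceil n/(\log n)^2\rceil$. In round $j=1,\ldots,T$, let $f$ be the
lexicographically first gap, put $K=A\cup(D\setminus\{f\})$, and choose a
cycle $C$ in $G_j\cup K\cup\{f\}$. The round has one of three types.
\begin{enumerate}
\item \emph{Wait.} If $\rho(G_j;K,f)<\gamma$, do nothing.
\item \emph{Repair.} Otherwise, open the first unopened batch of each
vertex of $f$, add these three batches to $A$, and remove $f$ from $D$. If
$G_j\cup A\cup D$ is now Hamiltonian, the round ends.
\item \emph{Rerouting.} If it is not Hamiltonian, then $f\in C$. For each
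$v\in f$, look in the batch just opened at $v$ for a triple $g_v$, so that
these three triples satisfy the hypothesis of Lemma~\ref{lem:reroute} for
$C$ and $U$. If there are no such triples, or if $s$ reroutings have
already taken place, \emph{abort}. Otherwise add to $D$ the set $D'$ given
by that lemma.
\end{enumerate}

We check that this is well defined. At most $|D_0|+24s=o(n)$ gaps are ever
created, so $|U|=o(n)$ throughout. The set $U$ contains $f$ and meets
every triple of $K$, so $(K,f)$ is a task. New gaps avoid $U$, so they lie
in $W$ and are disjoint from all earlier gaps. Each vertex therefore lies
in at most two gaps during the whole procedure, and its two batches
suffice. Finally, Lemma~\ref{lem:reroute} shows that $G_j\cup A\cup D$ is
Hamiltonian after a rerouting.

If the procedure succeeds, then $G_T\cup A$ is Hamiltonian, as required.
It remains to rule out the two ways in which it can fail.

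\begin{claim}\label{claim:abort}
The procedure aborts with probability $o(1)$.
\end{claim}

\begin{proof}
Condition on the list and on the batches opened before round $j$. This
determines whether round $j$ takes place and whether it is a wait, as well
as $K,f,C$ and $U$. Suppose that it takes place and is not a wait. The
three batches about to be opened still consist of independent uniform
$v$-triples. They provide $k$ independent trials of the experiment
defining $\rho(G_j;K,f)$, so the round fails to be a repair with
probability at most
\[
 (1-\gamma)^k\le\exp\{-\gamma k\}\le(\log n)^{-3}.
\]
By Markov's inequality, the probability that more than $s$ rounds reach
step (iii) is at most $T(\log n)^{-3}/s=o(1)$.

Under the same conditioning, seek the triples $g_v$ in the three batches
in turn. At each stage the two vertices of $g_v\setminus\{v\}$ must avoid
the vertices that are not free and at most four vertices already used.
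This excludes at most $5|U|+4=o(n)$ vertices, so a uniform $v$-triple is
unsuitable with probability $o(1)$. The search thus fails with probability
at most $3(o(1))^k=n^{-\omega(1)}$. A union bound over the rounds
completes the proof.
\end{proof}

\begin{claim}\label{claim:time}
With probability $1-o(1)$, the procedure does not run through all $T$
rounds without succeeding or aborting.
\end{claim}

\begin{proof}
Condition on all the batches, which does not change the distribution of
the list. The \emph{record} of a run of $T$ rounds that neither succeeds
nor aborts consists of $D_0$, the type of each round, and the sets $D'$
added in the reroutings. There are at most $n^{72}$ sets of at most $24$
triples, so the number of possible records is at most
\[
 |\cD|\cdot3^T\cdot n^{72s}=3^T\exp\{o(n)\}.
\]

Fix a record that arises from some list. Since the batches are fixed, the
record determines $A$ and $D$ at every stage, without reference to the
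list. In particular, it determines the task $(K_j,f_j)$ of each round $j$
and the set $I$ of waiting rounds. Every other round removes a gap, so
$|I|\ge T-o(n)\ge T/2$. If the procedure produces this record, then
$(K_j,f_j)$ is stuck in $G_j$ for every $j\in I$. By
Proposition~\ref{prop:stuck}, this has probability at most
$16^{-T/2}=4^{-T}$. Summing over the records gives
\[
 (3/4)^T\exp\{o(n)\}=o(1),
\]
since $T=\lfloor n/200\rfloor$.
\end{proof}

By Claims~\ref{claim:abort} and~\ref{claim:time}, the procedure succeeds
whp. This proves Theorem~\ref{thm:out}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The structure of a loose cycle enters only through
Fact~\ref{fact:disjoint} and the three lemmas of Section~\ref{sec:cycles}.
All four statements also hold for perfect matchings of $3$-graphs when
$3\mid n$. For Lemma~\ref{lem:switch}, any partition separating the
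vertices of $f$ will do, and the proof of Lemma~\ref{lem:reroute} is
unchanged. In Lemma~\ref{lem:start}, one takes a maximal matching of $G_0$
avoiding $V(\cM)$ and groups the remaining vertices into triples in
increasing order. The same argument therefore gives the case $r=3$ of
Kahn's hitting-time theorem~\cite{Kahn2022}. We expect it to extend to
every fixed uniformity $r\ge4$, but we have not written out the details.

The argument proves existence only. The counting method of Le\'on and
Liu~\cite{LL} also determines the number of loose Hamilton cycles at time
$\tau_1$ up to a factor $\exp\{o(n)\}$, and we do not recover this
estimate. Nor does our proof give an efficient algorithm, since each round
has to decide whether certain $3$-graphs are Hamiltonian.

\end{document}
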